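\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BS}{\mathcal{BS}_{\alpha,m}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Stability of homogeneous maximizers]{Dimension-free stability of homogeneous maximizers of Blaschke--Santal\'o-type functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
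We consider Blaschke--Santal\'o-type functionals of $N\ge 2$ functions, with homogeneous reference measures and a cost that is homogeneous in each variable. Kolesnikov proved that the maximizers are homogeneous if the cost is also continuous, separately convex and symmetric. We remove these three assumptions and make the conclusion quantitative: the deficit of any admissible tuple controls its squared total variation distance to a homogeneous admissible tuple. The constant is absolute, and the exponent is optimal for every cost. As an application, we find all the maximizers in the Kalantzopoulos--Saroglou inequality for $N\ge3$ and prove that they are stable, uniformly in the dimension.
\end{abstract}

\maketitle

\section{Introduction}

The Blaschke--Santal\'o inequality states that a symmetric convex body $K\subset\R^n$ and its polar satisfy
$$
|K||K^\circ|\le |B_2|^2 .
$$
Here $|\cdot|$ is the volume and $B_p$ is the unit ball of the norm $\|\cdot\|_p$. Its functional form, due to Ball \cite{Ball}, states that
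\begin{equation}\label{BSfun}
\int_{\R^n}e^{-V_1}dx\int_{\R^n}e^{-V_2}dy\le(2\pi)^n
\end{equation}
for even functions with $V_1(x)+V_2(y)\ge\langle x,y\rangle$. Up to additive constants, the extremal functions are quadratic forms. In particular, they are homogeneous. We show that this last property is very general and very stable.

Let $N\ge2$ and write $x=(x_1,\dots,x_N)$, where $x_i\in\R^{n_i}$. The space $\R^{n_i}$ carries a homogeneous reference measure, given in polar coordinates $x_i=r\theta$ by
\begin{equation}\label{meas}
m_i(dx_i)=r^{d_i-1}dr\,\sigma_i(d\theta).
\end{equation}
Here $d_i>0$, and $\sigma_i$ is any $\sigma$-finite Borel measure on the unit sphere.

\begin{definition}
Let $p_1,\dots,p_N>0$. A real-valued cost function $c$ is {\bf $(p_1,\dots,p_N)$-homogeneous} if $c(t_1x_1,\dots,t_Nx_N)=t_1^{p_1}\cdots t_N^{p_N}c(x)$ for all $t_i\ge0$. A tuple of Borel functions $V_i\colon\R^{n_i}\to(-\infty,+\infty]$ is {\bf admissible} if $\sum_i V_i(x_i)\ge c(x)$ for all $x$.
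\end{definition}

Given weights $\alpha_i>0$, consider the functional
$$
\BS(V_1,\dots,V_N)=\prod_{i=1}^N\Bigl(\int e^{-\alpha_iV_i}dm_i\Bigr)^{\frac1{\alpha_i}} .
$$
We call a tuple {\bf proper} if all these integrals are positive and finite, and denote by $\M$ the supremum of $\BS$ over proper admissible tuples. The problem has two versions: one allows either all functions or only even ones. Our arguments cover both. In the second version the word ``admissible'' includes evenness.

Our starting point is the following result.

\begin{theorem}[Kolesnikov, {\cite[Theorem 1.3]{K}}]\label{old}
Let $n_i=n$. Let $m_i$ have an almost everywhere positive density which is homogeneous of degree $r_i\ge0$, and let $\alpha_i=\frac{n+r_i}{np_i}$. Suppose that $c$ is $(p_1,\dots,p_N)$-homogeneous, continuous and convex in each variable. Suppose also that changing the sign of any one variable has the same effect on $c$ as changing the signs of some of the others. If $\{\Phi_i\}$ maximizes $\BS$ among even admissible tuples, then $\Phi_i-\Phi_i(0)$ is homogeneous of degree $(1+\frac{r_i}{n})\sum_j\frac1{\alpha_j}$.
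\end{theorem}

It is suggested in \cite[Remark 3.6]{K} that the convexity assumption can be weakened. Before stating our theorem, we review the work closest to it.

\begin{itemize}
\item Homogeneity of maximizers.

For $N=2$ and the cost $\langle x,y\rangle$ with a homogeneous weight, homogeneity was proved by Colesanti, Kolesnikov, Livshyts and Rotem \cite{CKLR}, by means of a Monge--Amp\`ere equation. Theorem \ref{old} is proved by multimarginal transportation and a second variation. Both arguments use optimality conditions, so they concern exact maximizers.

\item Sets and functions.

Ball \cite{Ball} and Fradelizi--Meyer \cite{FM} derived functional inequalities from inequalities for sets by applying the Pr\'ekopa--Leindler inequality along rays. A weighted version of this argument appears in Kolesnikov--Livshyts--Rotem \cite{KLR}. One can also argue with level sets, see \cite{AKM}, \cite{KS}, \cite{K} and the general transference principle of Langharst--Malliaris--Roysdon \cite{LMR}. As noted in \cite{LMR}, that principle does not keep track of equality cases.

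\item Stability.

Barthe, B\"or\"oczky and Fradelizi \cite{BBF} proved stability of (\ref{BSfun}) with an exponent that decays with $n$. For symmetric convex bodies the optimal exponent was obtained by B\"or\"oczky, Patsalos and Saroglou \cite{BPS}. Sharp stability of the Pr\'ekopa--Leindler inequality is due to Figalli, van Hintum and Tiba \cite{FHT}, see also Machado--Ramos \cite{MR}. The constants in these results depend on the dimension.

\item Inequalities for $N>2$.

The inequality for the barycentric cost $\sum_{i<k}\langle x_i,x_k\rangle$ was conjectured by Kolesnikov and Werner \cite{KW}. Its exponential form was proved by Nakamura and Tsuji \cite{NT}, and the form for sets by Chen, Li, Xi and Xu \cite{CLXX}. Kalantzopoulos and Saroglou \cite{KS} proved the sharp inequality for the cost $\sum_j x_{1,j}\cdots x_{N,j}$, where $x_{i,j}$ are the coordinates of $x_i$. Their $j$-Santal\'o conjecture connects these two examples.
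\end{itemize}

No relation between the parameters has to be assumed. Indeed, if $\prod_i t_i^{p_i}=1$, then replacing $V_i(x_i)$ by $V_i(t_ix_i)$ preserves admissibility and multiplies $\BS$ by $\prod_i t_i^{-d_i/\alpha_i}$. Hence $0<\M<\infty$ forces $d_i/(\alpha_ip_i)$ to be independent of $i$. We can therefore put
\begin{equation}\label{param}
A=\sum_{i=1}^N\frac1{\alpha_i},\qquad \tau_i=\frac1{A\alpha_i},\qquad \beta_i=\frac{p_i}{\tau_i},\qquad \kappa=\frac{d_1}{\beta_1}=\dots=\frac{d_N}{\beta_N}.
\end{equation}
In the setting of Theorem \ref{old} one has $d_i=n+r_i$, and $\beta_i$ is the degree that appears there.

We write $\TV(\mu,\nu)=\sup_E|\mu(E)-\nu(E)|$ for probability measures, and use the same notation for their densities. Here is our main theorem.

\begin{theorem}\label{main}
Let the measures $m_i$ have the form (\ref{meas}), let $c$ be any $(p_1,\dots,p_N)$-homogeneous function, and suppose that $\M<\infty$. Let $\{V_i\}$ be a proper admissible tuple. Then there are an admissible tuple of $\beta_i$-homogeneous functions $H_i\colon\R^{n_i}\to[0,+\infty]$ and numbers $b_i$ with $\sum_ib_i=0$, such that
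$$
\int e^{-\alpha_i(H_i+b_i)}dm_i=\int e^{-\alpha_iV_i}dm_i,\qquad 1\le i\le N,
$$
and
\begin{equation}\label{stab}
\sum_{i=1}^N\frac1{\alpha_i}\TV(\mu_i,\nu_i)^2\le16\log\frac{\M}{\BS(V_1,\dots,V_N)} .
\end{equation}
Here $\mu_i$ and $\nu_i$ are the probability measures proportional to $e^{-\alpha_iV_i}m_i$ and $e^{-\alpha_iH_i}m_i$.

In particular, every maximizing tuple satisfies $V_i=H_i+b_i$ $m_i$-almost everywhere.
\end{theorem}

The last assertion is Theorem \ref{old} without continuity, convexity or symmetry of the cost (see Remark \ref{pointwise}). The measures may be singular and the dimensions may differ. The main point, however, is the estimate (\ref{stab}). Its constant depends on none of the data: the cost, the measures, the weights, the dimensions or $N$. To our knowledge it is new even for the classical inequality (\ref{BSfun}).

The functions $H_i$ come from Ball's construction \cite{Ball}. The new ingredient is a pair of further homogeneous admissible tuples, built from the lower and the upper range of slopes of $V_i$ along each ray. On each ray, the gain they give together shows that $V_i$ is close to a power function plus a constant. The difference between them shows that this constant hardly depends on the ray.

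The paper is organized as follows. Section 2 contains a one-dimensional transportation inequality. In Section 3 we prove Theorem \ref{main} and show that the exponent $2$ in (\ref{stab}) is optimal for every cost. In Section 4 we transfer stability from sets to functions and, using \cite{BPS}, obtain square-root stability in (\ref{BSfun}). In Section 5 we show that Theorem \ref{main} fails for costs that are only jointly homogeneous, and we disprove the $j$-Santal\'o conjecture for odd degrees less than $N$. In Section 6 we describe the maximizers in the Kalantzopoulos--Saroglou inequality and prove their dimension-free stability.

\section{Optimal transportation on a ray}

In this section $\kappa>0$ is arbitrary. In a logarithmic coordinate on a ray, homogeneous potentials correspond to translates of the probability density
$$
f(y)=\frac{1}{\Gamma(\kappa)}e^{\kappa y-e^y},\qquad f'=(\kappa-e^y)f .
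$$
It increases on $I_-=(-\infty,y_*]$ and decreases on $I_+=(y_*,\infty)$, where $y_*=\log\kappa$. Put
$$
h=f(y_*),\qquad q_\pm=\frac1\kappa\int_{I_\pm}e^yf\,dy .
$$
Integrating $f'$ and $|f'|$, we get
\begin{equation}\label{basic}
q_++q_-=1,\qquad \int_{I_\pm}f\,dy=q_\pm\mp\frac h\kappa,\qquad \TV\bigl(f,f(\cdot-t)\bigr)\le h|t| .
\end{equation}
We will use the convex function $F(t)=t-\log(1+t)$, $t>-1$. It is increasing and $1$-Lipschitz on $[0,\infty)$, and
\begin{equation}\label{F}
F(t)\ge F(|t|)\ge\tfrac14\min(t^2,|t|).
\end{equation}

Let $g$ be a probability density on $\R$, and let $T(y)=y+u(y)$ be the right-continuous nondecreasing map that pushes $f\,dy$ forward to $g\,dz$. The distributional derivative of $u$ is a measure $du=u'dy+d^su$ with singular part $d^su\ge0$. Preimages of null sets under $T$ are null. So the chain rule, applied to the identity between the two distribution functions, gives
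\begin{equation}\label{MA}
g(T)\,T'=f\quad\text{a.e.}
\end{equation}

The first lemma is a trace inequality. The use of such inequalities together with transportation comes from Figalli--Maggi--Pratelli \cite{FMP}; for a functional version see Figalli--Ramos \cite{FR}. We include a proof because we need a constant independent of $\kappa$.

\begin{lemma}\label{trace}
Let $a=u(y_*)$. Then $\TV\bigl(g,f(\cdot-a)\bigr)\le\int f\,|du|$.
\end{lemma}

\begin{proof}
After translating $g$ we may assume that $a=0$. By (\ref{MA}),
$$
\TV(g,f)=\int\Bigl(1-\frac fg\Bigr)_+g\,dz=\int\bigl(f-f(T)T'\bigr)_+dy
\le\int f\,(1-T')_+dy+\int\bigl(f-f(T)\bigr)_+dy .
$$
The first term on the right equals $\int f\,(du)_-$.

For the second term, fix $0<r<h$, write $\{f>r\}=(\xi,\zeta)$ and take $y\in(\xi,\zeta)$. If $T(y)\ge\zeta$, then $y>y_*$ and
$$\zeta-y\le u(y)\le(du)_+\bigl((y_*,\zeta)\bigr).$$
If $T(y)\le\xi$, then $y<y_*$ and
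$$y-\xi\le-u(y)\le(du)_+\bigl((\xi,y_*]\bigr).$$
Hence the set $\{f>r\ge f(T)\}$ has length at most $(du)_+(\{f>r\})$. Integration in $r$ bounds the second term by $\int f\,(du)_+$.
\end{proof}

For a Borel function $W\colon\R\to(-\infty,+\infty]$ define
\begin{equation}\label{defs}
\begin{gathered}
Z=\frac1{\Gamma(\kappa)}\int_\R e^{\kappa z-W(z)}dz,\qquad
\ell(y)=\esssup_{z\in\R}\bigl[e^y(1+z-y)-W(z)\bigr],\\
\Lambda_\pm=\frac1{q_\pm}\int_{I_\pm}\ell f\,dy .
\end{gathered}
\end{equation}
If $Z=0$, then $\ell\equiv-\infty$ and $\Lambda_\pm=-\infty$. If $Z>0$, then $\ell(y)\ge e^y(1-R-y)-R$ for some $R$, so $\Lambda_\pm$ are well defined in $(-\infty,+\infty]$. Replacing $W$ by $W(\cdot+t)$ subtracts $\kappa t$ from each of $\log Z$, $\Lambda_+$ and $\Lambda_-$.

The next proposition follows Talagrand's proof of his transportation inequality \cite{T}. We keep the remainder and integrate over the two half-lines separately. The resulting boundary term $X$ will be essential.

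\begin{proposition}\label{ray}
Assume that $Z>0$ and $\Lambda_\pm<\infty$. Then $Z<\infty$. Let $g$ be the probability density proportional to $e^{\kappa z-W(z)}$, let $a=u(y_*)$, and define $X,\eta_+,\eta_-$ by
$$
X=h\Bigl(a-\frac{\log Z}{\kappa}\Bigr),\qquad q_\pm(\Lambda_\pm-\log Z)=\eta_\pm\pm X .
$$
Then $\eta_+\ge0$, $\eta_-\ge0$ and
$$
\TV\bigl(g,f(\cdot-a)\bigr)^2\le4(\eta_++\eta_-).
$$
In particular, $\log Z\le q_+\Lambda_++q_-\Lambda_-$.
\end{proposition}

For example, if $W(z)=b+\lambda e^z$ with $\lambda>0$, then $\eta_\pm=0$ and $X=hb/\kappa$. Thus $X$ detects the additive constant.

\begin{proof}
The function $L(s)=\esssup_z[sz-W(z)]$ is convex, and $\ell(y)=L(e^y)+e^y(1-y)$. By assumption $L$ is finite a.e. on $(0,\infty)$, so it is finite and continuous there. Considering first rational $s$, we see that for almost every $z$
\begin{equation}\label{young}
W(z)\ge sz-L(s)\quad\text{for all }s>0 .
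\end{equation}
The values $s=\kappa/2$ and $s=3\kappa/2$ give $e^{\kappa z-W(z)}\le Ce^{-\kappa|z|/2}$ a.e. Therefore $Z<\infty$, the density $g$ has a finite first moment, and $\int|u|f\,dy<\infty$.

Equation (\ref{MA}) reads $W(T)=e^y+\kappa u+\log(1+u')-\log Z$. Applying (\ref{young}) with $z=T(y)$ and $s=e^y$, we get for almost every $y$
$$
\ell\ge e^y(1+u)-W(T)=\log Z+(e^y-\kappa)u-u'+F(u').
$$
Multiplication by $f$ gives an inequality between measures:
$$
\ell f\,dy\ge f\log Z\,dy-d(fu)+\omega,\qquad \omega=F(u')f\,dy+f\,d^su\ge0 .
$$
Since $fu$ is integrable, it tends to zero along a sequence going to $+\infty$ and along a sequence going to $-\infty$. Integrating over $I_\pm$ and using (\ref{basic}), we obtain
$$
q_\pm\Lambda_\pm\ge\Bigl(q_\pm\mp\frac h\kappa\Bigr)\log Z\pm ha+\omega(I_\pm).
$$
This says that $\eta_\pm\ge\omega(I_\pm)\ge0$. Finally, by (\ref{F}), Jensen's inequality and the Lipschitz property of $F$,
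$$
\eta_++\eta_-\ge F\Bigl(\int|u'|f\,dy\Bigr)+\int f\,d^su\ge F\Bigl(\int f\,|du|\Bigr).
$$
It remains to apply Lemma \ref{trace} and (\ref{F}), recalling that $\TV\le1$.
\end{proof}

\section{Homogeneity of the maximizers and its stability}

We use the notation (\ref{param}). Replacing $(c,V_i,\alpha_i)$ by $(c/A,V_i/A,A\alpha_i)$ divides both sides of (\ref{stab}) by $A$ and does not change $\tau_i,\beta_i,\kappa$. So in this section we assume that $A=1$, that is, $\tau_i=1/\alpha_i$. In terms of $U_i=\alpha_iV_i$, admissibility means
\begin{equation}\label{adm}
\sum_{i=1}^N\tau_iU_i(x_i)\ge c(x).
\end{equation}

\begin{remark}\label{finite}
If all the integrals of an admissible tuple are positive, then the tuple is proper. Indeed, replace $U_i$ by $\max(U_i,-k)$ on a symmetric set of finite measure, and by $+\infty$ outside it. This preserves admissibility. Let $k\to\infty$ and let the sets exhaust the space. An infinite integral would then contradict $\M<\infty$.
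\end{remark}

For $x_i\ne0$ we apply (\ref{defs}) to $W(z)=U_i(e^{z/\beta_i}x_i)$, and denote the results by $Z_i(x_i)$, $\ell_i(x_i,y)$ and $\Lambda_{i,\pm}(x_i)$. These are Borel functions by Fubini's theorem. Define
$$
U_i^0=Z_i^{-1/\kappa},\qquad U_i^\pm=e^{-\Lambda_{i,\pm}/\kappa},
$$
with the value $0$ at the origin. By the translation rule stated after (\ref{defs}), these are $\beta_i$-homogeneous functions with values in $[0,+\infty]$. They are even if $U_i$ is even.

In the coordinates $x_i=e^{z/\beta_i}\theta$ one has $m_i=\beta_i^{-1}e^{\kappa z}dz\,\sigma_i(d\theta)$. Consequently,
\begin{equation}\label{polar}
\begin{gathered}
\int e^{-U_i}dm_i=\int e^{-U_i^0}dm_i=\frac{\Gamma(\kappa)}{\beta_i}\int Z_i\,d\sigma_i,\\
\int e^{-U_i^\pm}dm_i=\frac{\Gamma(\kappa)}{\beta_i}\int e^{\Lambda_{i,\pm}}d\sigma_i .
\end{gathered}
\end{equation}

\begin{lemma}\label{homog}
Let $\{U_i\}$ satisfy (\ref{adm}), and let $\{\Phi_i\}$ be one of the tuples $\{U_i^+\}$, $\{U_i^-\}$, $\{U_i^0\}$. Then
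\begin{equation}\label{prod}
\prod_{i=1}^N\Phi_i(x_i)^{\tau_i}\ge c(x)
\end{equation}
whenever all the factors are finite. In particular, $\{\Phi_i\}$ satisfies (\ref{adm}).
\end{lemma}

\begin{proof}
We may assume that $c(x)>0$. Then all $x_i$ are nonzero, and $Z_i(x_i)>0$ because the factors are finite. Take real numbers $y,z_1,\dots,z_N$ and put $z=\sum_i\tau_iz_i$. Since $p_i/\beta_i=\tau_i$, the homogeneity of $c$ and (\ref{adm}) give
$$
\sum_i\tau_i\bigl[e^y(1+z_i-y)-U_i(e^{z_i/\beta_i}x_i)\bigr]\le e^y(1+z-y)-c(x)e^z\le-e^y\log c(x).
$$
Hence $\sum_i\tau_i\ell_i(x_i,y)\le-e^y\log c(x)$ for every $y$. Integrating against $f$ over $I_\pm$, we get
$$
\sum_i\tau_i\Lambda_{i,\pm}(x_i)\le-\kappa\log c(x).
$$
This is (\ref{prod}) for $\{U_i^\pm\}$. It also shows that all $\Lambda_{i,\pm}(x_i)$ are finite. The last assertion of Proposition \ref{ray} now gives $\sum_i\tau_i\log Z_i(x_i)\le-\kappa\log c(x)$, which is (\ref{prod}) for $\{U_i^0\}$. Finally, (\ref{prod}) implies (\ref{adm}) by the arithmetic-geometric mean inequality.
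\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\delta=\log\bigl(\M/\BS(V_1,\dots,V_N)\bigr)$. Let $\bar\mu_i$ be the image of $\mu_i$ under the radial projection to the sphere. It is proportional to $Z_i\sigma_i$. Expectations of quantities with index $i$ are taken with respect to $\bar\mu_i$.

{\bf Step 1: comparison with $\{U_i^+\}$ and $\{U_i^-\}$.}
Recall that $\Lambda_{i,\pm}>-\infty$ exactly where $Z_i>0$. So the integrals $\int e^{-U_i^\pm}dm_i$ are positive. By Lemma \ref{homog} and Remark \ref{finite} they are finite. Hence Proposition \ref{ray} applies on $\bar\mu_i$-almost every ray, and defines measurable functions $a_i$, $X_i$ and $\eta_{i,\pm}\ge0$ of $\theta$. By (\ref{polar}) and Jensen's inequality,
$$
\frac{\int e^{-U_i^\pm}dm_i}{\int e^{-U_i}dm_i}=\E\, e^{(\eta_{i,\pm}\pm X_i)/q_\pm}\ge\bigl(\E\, e^{\eta_{i,\pm}\pm X_i}\bigr)^{1/q_\pm}.
$$
In particular, $\E e^{|X_i|}<\infty$. The tuples $\{\tau_iU_i^\pm\}$ are admissible, so the definition of $\M$ gives
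\begin{equation}\label{two}
\sum_i\tau_i\log\E\, e^{\eta_{i,\pm}\pm X_i}\le q_\pm\delta .
\end{equation}
Set
$$
\delta_i=\log\E\, e^{\eta_{i,+}+X_i}+\log\E\, e^{\eta_{i,-}-X_i},\qquad \bar X=\sum_i\tau_i\E X_i .
$$
We claim that
\begin{equation}\label{four}
\sum_i\tau_i\delta_i\le\delta,\qquad |\bar X|\le\delta,\qquad \E(\eta_{i,+}+\eta_{i,-})\le\delta_i,\qquad {\rm Var}\,X_i\le e^{\delta_i}-1 .
\end{equation}
The first bound is the sum of the two inequalities (\ref{two}). The second and the third follow from Jensen's inequality, applied in (\ref{two}) and in the definition of $\delta_i$. For the fourth, take an independent copy $X_i'$ of $X_i$ and write
$$
e^{\delta_i}\ge\E e^{X_i}\,\E e^{-X_i}=\E\cosh(X_i-X_i')\ge1+{\rm Var}\,X_i .
$$

{\bf Step 2: the homogeneous tuple.}
Define
$$
b_i=\frac{\tau_i\kappa}{h}\bigl(\E X_i-\bar X\bigr),\qquad
H_i=\tau_i\,(U_i-\alpha_ib_i)^0=\tau_i\bigl(e^{\alpha_ib_i}Z_i\bigr)^{-1/\kappa},
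$$
with $H_i(0)=0$. Then $\sum_ib_i=0$, so $\{U_i-\alpha_ib_i\}$ satisfies (\ref{adm}). By Lemma \ref{homog}, $\{H_i\}$ is admissible. The equality of the integrals follows from (\ref{polar}).

{\bf Step 3: the distance.}
The measures $\mu_i$ and $\nu_i$ have the same radial projection $\bar\mu_i$. So $\TV(\mu_i,\nu_i)$ is the average of the distances between their conditional laws on the rays. In the variable $z$, the conditional density of $\mu_i$ is the density $g$ of Proposition \ref{ray}. The conditional density of $\nu_i$ is $f(\cdot-a_i')$, where $a_i'=(\alpha_ib_i+\log Z_i)/\kappa$. Note that
$$
h(a_i-a_i')=X_i-\E X_i+\bar X .
$$
Proposition \ref{ray}, (\ref{basic}) and (\ref{four}) now give
\begin{align*}
\TV(\mu_i,\nu_i)&\le2\,\E\sqrt{\eta_{i,+}+\eta_{i,-}}+\E|X_i-\E X_i|+|\bar X|\\
&\le2\sqrt{\delta_i}+\sqrt{e^{\delta_i}-1}+\delta .
\end{align*}
It follows that $\TV(\mu_i,\nu_i)\le\frac72\sqrt{\delta_i}+\delta$. Indeed, if $\delta_i\le\frac14$, then $e^{\delta_i}-1\le2\delta_i$, and otherwise the bound exceeds $1$. By Minkowski's inequality,
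$$
\Bigl(\sum_i\tau_i\TV(\mu_i,\nu_i)^2\Bigr)^{1/2}\le\frac72\sqrt\delta+\delta .
$$
This proves (\ref{stab}) for $\delta\le\frac14$. For larger $\delta$ it is trivial.

If $\delta=0$, then $\mu_i=\nu_i$. Together with the equality of the integrals, this gives $V_i=H_i+b_i$ $m_i$-a.e.
\end{proof}

\begin{remark}\label{pointwise}
A maximizer can always be increased on a null set, so a pointwise statement requires a choice of representative. Under the assumptions of Theorem \ref{old}, each $\Phi_i$ agrees a.e. with the $c$-Legendre transform of the other functions. This is the representative used in \cite{K}, and it is convex and lower semicontinuous. For this representative and any $t>0$, Theorem \ref{main} shows that $\Phi_i-b_i$ and $t^{-\beta_i}(\Phi_i(t\,\cdot)-b_i)$ agree a.e. Both functions are convex, lower semicontinuous and finite on an open set, so they agree everywhere. Lower semicontinuity gives $\Phi_i(0)<\infty$, and hence $\Phi_i(0)=b_i$. This recovers Theorem \ref{old}.
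\end{remark}

\subsection{Optimality of the exponent}

\begin{proposition}\label{sharp}
Fix any data as in Theorem \ref{main}, with $0<\M<\infty$. There are constants $c_0,C_0>0$ with the following property. For every small $\varepsilon>0$ there is a proper admissible tuple such that $\log(\M/\BS)\le C_0\varepsilon^2$, while $\TV(\mu_1,\nu)\ge c_0\varepsilon$ for every probability measure $\nu$ proportional to $e^{-H}m_1$ with $\beta_1$-homogeneous $H$.

Thus the exponent $2$ in (\ref{stab}) cannot be lowered, even if the constant may depend on all the data.
\end{proposition}

\begin{proof}
Start with a tuple $\{U_i\}$ of deficit $\delta\le\varepsilon^2$ and put $\Phi_i=U_i^0$. Define $\gamma_i$ by
$$
1/\gamma_1=1+\varepsilon/\tau_1,\qquad 1/\gamma_2=1-\varepsilon/\tau_2,\qquad \gamma_i=1\quad(i>2).
$$
Then $\sum_i\tau_i/\gamma_i=1$. By (\ref{prod}) and the arithmetic-geometric mean inequality, the functions $\Phi_i^{\gamma_i}/\gamma_i$ satisfy (\ref{adm}). Passing from $\Phi_i$ to $\Phi_i^{\gamma_i}/\gamma_i$ multiplies the $i$-th integral by $J(\gamma_i)$, where
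$$
J(\gamma)=\frac1{\Gamma(\kappa)}\int_0^\infty t^{\kappa-1}e^{-t^\gamma/\gamma}dt .
$$
The function $J$ is smooth and $J(1)=1$. The first order terms in $\sum_i\tau_i\log J(\gamma_i)$ cancel, so the new deficit is $O(\varepsilon^2)$.

For the new tuple, the conditional densities of $\mu_1$ on the rays are translates of $f_{\gamma_1}$, where $f_\gamma$ is the probability density proportional to $\exp(\kappa z-e^{\gamma z}/\gamma)$. Those of $\nu$ can be taken to be translates of $f$. The map $(\gamma,t)\mapsto f_\gamma(\cdot-t)\in L^1(\R)$ is differentiable at $(1,0)$. Its partial derivatives there are $(e^z-ze^z+{\rm const})f$ and $(e^z-\kappa)f$, and they are linearly independent. For $t$ away from $0$ and $\gamma$ near $1$, the density $f_\gamma(\cdot-t)$ stays away from $f$. Hence there is $c_0>0$ such that $\TV(f_{\gamma_1}(\cdot-t),f)\ge2c_0\varepsilon$ for all $t$ and all small $\varepsilon$.

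Let $\nu'$ have the radial projection of $\mu_1$ and the conditional laws of $\nu$. Projection does not increase total variation, so $\TV(\nu,\nu')\le\TV(\nu,\mu_1)$. Therefore $2c_0\varepsilon\le\TV(\mu_1,\nu')\le2\TV(\mu_1,\nu)$.
\end{proof}

\section{Stability for sets and for functions}

We return to general $A$. A {\bf star set} is a nonempty Borel set $K$ with $tK\subset K$ for $0\le t\le1$. Its Minkowski functional $\|\cdot\|_K$ takes values in $[0,+\infty]$. A tuple of sets is called admissible if $c\le1$ on their product. In the even problem we also require the sets to be symmetric.

If $\{H_i\}$ is a nonnegative homogeneous admissible tuple, then the star sets $K_i=\{H_i\le\tau_i\}$ are admissible, and $H_i=\tau_i\|\cdot\|_{K_i}^{\beta_i}$. Conversely, admissible star sets satisfy
$$c(x)\le\prod_i\|x_i\|_{K_i}^{p_i}\le\sum_i\tau_i\|x_i\|_{K_i}^{\beta_i}$$
whenever the Minkowski functionals are finite.

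Let us omit the index $i$. For a star set with $0<m(K)<\infty$, let $\nu_K$ be the probability measure proportional to $\exp(-\|x\|_K^\beta/A)\,m$. Two Minkowski functionals are ordered on each ray. So, with $\lambda=A^\kappa\Gamma(\kappa+1)$, polar coordinates give
$$
\int e^{-\|x\|_K^\beta/A}dm=\lambda\, m(K),\qquad
\int\bigl|e^{-\|x\|_K^\beta/A}-e^{-\|x\|_L^\beta/A}\bigr|dm=\lambda\, m(K\triangle L).
$$
Let $L'$ be the dilate of $L$ with $m(L')=m(K)$. Then
\begin{equation}\label{symdiff}
\frac{m(K\triangle L')}{2m(K)}\le\TV(\nu_K,\nu_L)\le\frac{m(K\triangle L)}{m(K)} .
\end{equation}
The upper bound follows from the two formulas above. The lower bound is the distance between the radial projections of $\nu_K$ and $\nu_L$. Theorem \ref{main} now takes the following form.

\begin{corollary}\label{sets}
Under the assumptions of Theorem \ref{main} there are admissible star sets $K_i$ such that
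$$
\BS(V_1,\dots,V_N)=\lambda^A\prod_{i=1}^Nm_i(K_i)^{\frac1{\alpha_i}},
$$
and (\ref{stab}) holds with $\nu_i=\nu_{K_i}$. Up to null sets, the maximizers of $\BS$ are exactly the tuples $\{\tau_i\|\cdot\|_{K_i}^{\beta_i}+b_i\}$, where $\sum_ib_i=0$ and $\{K_i\}$ maximizes $\prod_im_i(K_i)^{1/\alpha_i}$ among admissible star sets.
\end{corollary}

Thus a stability estimate for sets gives one for functions, with an additional error of the order of the square root of the deficit.

\subsection{The classical inequality}

We use the following result \cite[Theorem 1.6]{BPS}. There is $\theta_n>0$ such that every symmetric convex body $C\subset\R^n$ admits a centered ellipsoid $E$ with $|E|=|C|$ and
\begin{equation}\label{bps}
|C||C^\circ|\le\Bigl(1-\theta_n\frac{|C\triangle E|^2}{|C|^2}\Bigr)|B_2|^2 .
\end{equation}

\begin{corollary}
Let $V_1,V_2$ be even Borel functions with $V_1(x)+V_2(y)\ge\langle x,y\rangle$, and let $\int e^{-V_1}dx\int e^{-V_2}dy=e^{-\delta}(2\pi)^n$. Then there is a centered Gaussian measure $\gamma$ such that
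$$
\TV(\mu_1,\gamma)\le\bigl(5+\theta_n^{-1/2}\bigr)\sqrt\delta .
$$
\end{corollary}

\begin{proof}
Corollary \ref{sets} gives symmetric admissible star sets with $|K_1||K_2|=e^{-\delta}|B_2|^2$ and $\TV(\mu_1,\nu_{K_1})\le4\sqrt\delta$. The closed convex hull $C$ of $K_1$ lies in the bounded set $K_2^\circ$, so it is a symmetric convex body. Since $K_2\subset C^\circ$, we have $|C||C^\circ|\ge(1-\delta)|B_2|^2$. The Blaschke--Santal\'o inequality also gives $|C|\le e^\delta|K_1|$. By (\ref{symdiff}) and (\ref{bps}),
$$
\TV(\nu_C,\nu_{K_1})\le1-e^{-\delta}\le\sqrt\delta,\qquad \TV(\nu_C,\nu_E)\le\sqrt{\delta/\theta_n}.
$$
The measure $\gamma=\nu_E$ is Gaussian.
\end{proof}

By Proposition \ref{sharp}, the order $\sqrt\delta$ is optimal.

\section{Jointly homogeneous costs}

One may ask whether the weaker condition $c(tx)=t^pc(x)$ is enough for homogeneity of the maximizers. It is not, even if all the other assumptions on the cost in Theorem \ref{old} are kept.

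\begin{example}
Take $N=2$, $\alpha_1=\alpha_2=1$, Lebesgue measure on $\R^n$ and $c(x,y)=\max(\|x\|_2,\|y\|_2)$. For a proper admissible pair, the numbers $a=\inf V_1$ and $b=\inf V_2$ are finite, and $t=a+b\ge0$. Moreover,
$$
V_1(x)\ge\max(t,\|x\|_2)-b,\qquad V_2(y)\ge\max(t,\|y\|_2)-a .
$$
The right-hand sides form an even admissible pair, with value
$$\psi(t)=e^t\Bigl(\int_{\R^n} e^{-\max(t,\|x\|_2)}dx\Bigr)^2.$$
We have $\psi'(0)=\psi(0)>0$ and $\psi(+\infty)=0$. So maximizers exist, and their components equal $\max(t,\|\cdot\|_2)+{\rm const}$ a.e., with $t>0$. No additive constant makes such a function homogeneous.
\end{example}

Particular jointly homogeneous costs therefore need separate arguments. An important family is
$$
c_k(x)=\binom Nk^{-1}\sum_{|S|=k}\ \sum_{j=1}^n\ \prod_{i\in S}x_{i,j},\qquad 2\le k\le N,
$$
where $S$ runs over subsets of $\{1,\dots,N\}$. The $j$-Santal\'o conjecture of \cite{KS}, whose $j$ is our $k$, asserts that $\prod_i|K_i|\le|B_k|^N$ for symmetric convex bodies with $c_k\le1$ on their product. It holds for $k=N$ \cite{KS} and for $k=2$ \cite{CLXX}.

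\begin{proposition}
The conjecture is false if $n\ge2$, $k$ is odd and $3\le k<N$.
\end{proposition}

\begin{proof}
The inequalities $\prod_{i\in S}x_{i,j}\le\frac1k\sum_{i\in S}|x_{i,j}|^k$ show that $c_k\le1$ on $(B_k)^N$. Let $v=2^{-1/k}(e_1-e_2)\in\partial B_k$. Suppose that $c_k(x)=1$ at a point of $(B_k)^N$ with $x_1=\pm v$. Then all these inequalities are equalities. Choose $j$ with $x_{1,j}<0$. The numbers $x_{1,j},\dots,x_{N,j}$ have the same absolute value, and the product of any $k$ of them is positive. Since $k<N$, they all have the same sign, so they are negative. This is impossible because $k$ is odd.

By compactness there is $\varepsilon>0$ such that $c_k\le1$ whenever $x_1=\pm(1+\varepsilon)v$ and $x_2,\dots,x_N\in B_k$. The cost is affine in $x_1$. Hence the bodies $K_1={\rm conv}\bigl(B_k\cup\{\pm(1+\varepsilon)v\}\bigr)$ and $K_2=\dots=K_N=B_k$ are admissible, and $|K_1|>|B_k|$.
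\end{proof}

We do not settle the remaining case, where $k$ is even and $4\le k<N$.

\section{Main example}

In this section the reference measures are Lebesgue measure on $\R^n$, the functions are even, $\alpha_i=1$ and
$$
c(x)=\sum_{j=1}^nx_{1,j}x_{2,j}\cdots x_{N,j}.
$$
Thus $A=\beta_i=N$. Kalantzopoulos and Saroglou \cite{KS} proved that admissible symmetric convex bodies satisfy $\prod_i|K_i|\le|B_N|^N$, and that
$$
\M=\Bigl(\int_{\R^n}e^{-\frac1N\|x\|_N^N}dx\Bigr)^N .
$$
Theorem 6.2 of \cite{K} expresses the maximizing functions through the maximizing sets, without identifying the latter.

\begin{theorem}\label{KSstab}
Let $N\ge3$. There is a constant $C_N$, independent of $n$, with the following properties.
\begin{enumerate}
\item If $\{V_i\}$ is an even admissible tuple with $\prod_i\int e^{-V_i}dx=e^{-\delta}\M$, then there are positive diagonal matrices $D_i$ such that
$$
\TV(\mu_i,\nu_{D_iB_N})\le C_N\sqrt\delta,\qquad1\le i\le N .
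$$
\item If $\{K_i\}$ are admissible symmetric convex bodies with $\prod_i|K_i|=e^{-\delta}|B_N|^N$, then $|K_i\triangle D_iB_N|\le2C_N\sqrt\delta\,|K_i|$ for some positive diagonal matrices $D_i$.
\item An even admissible tuple is a maximizer if and only if
$$
V_i(x)=\tfrac1N\|D_i^{-1}x\|_N^N+b_i\quad\text{a.e.},
$$
where the $D_i$ are positive diagonal matrices, $D_1\cdots D_N={\rm Id}$ and $\sum_ib_i=0$.
\end{enumerate}
\end{theorem}

In the proof, $f$ and $y_*$ are as in Section 2, but with the parameter $\kappa=1/N$. The sign $\lesssim$ denotes an inequality up to a factor depending only on $N$. Put $Q(t)=\min(t^2,1)$. Then
$$Q(s+t)\le2Q(s)+2Q(t),\qquad Q(Nt)\le N^2Q(t),\qquad Q(t)\le3(e^t-1-t).$$
We need an inequality of Hardy type.

\begin{lemma}\label{hardy}
If $v\in C^1(\R)$, $v'>-1$ and $v(y_*)=0$, then
$$
\int(1+e^y)Q(v)f\,dy\lesssim\int F(v')f\,dy .
$$
\end{lemma}

\begin{proof}
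For $t\ne y_*$, let $\Psi(t)$ be the integral of $(1+e^y)f$ over the half-line that starts at $t$ and does not contain $y_*$. The ratio $\Psi/f$ tends to $1$ at $+\infty$ and to $N$ at $-\infty$. So $\Psi\le Rf$ for some $R=R(N)\ge1$. Denote the left-hand side of the lemma by $I$; it is finite. Fubini's theorem gives
$$
I\le\int|(Q\circ v)'|\Psi\,dt\le\int_{\{|v|<1\}}2R|v||v'|f\,dt .
$$
For $|v|<1$ one has $2R|v||v'|\le\frac12v^2+2R^2\min\bigl((v')^2,|v'|\bigr)$. By (\ref{F}), this gives $I\le\frac12I+8R^2\int F(v')f\,dy$.
\end{proof}

We treat unconditional bodies first. The exponential change of variables below is the usual one \cite{Ball}, \cite{FM}. Remainder terms of Knothe maps were used by Eldan--Klartag \cite{EK} and Cordero-Erausquin--Gozlan \cite{CG}. To avoid a dependence on $n$, we compare two Knothe maps with opposite orders of the coordinates.

\begin{proposition}\label{uncond}
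Let $\{L_i\}$ be admissible unconditional convex bodies with $\prod_i|L_i|\ge e^{-\delta}|B_N|^N$. Then $\TV(\nu_{L_N},\nu_{DB_N})\lesssim\sqrt\delta$ for some positive diagonal matrix $D$.
\end{proposition}

\begin{proof}
We may assume that $\delta\le1$. Parametrize the positive orthant by $x(z)=\bigl((Ne^{z_j})^{1/N}\bigr)_{j\le n}$, and put $W_i(z)=\frac1N\|x(z)\|_{L_i}^N$. Admissibility gives
\begin{equation}\label{admz}
\sum_{i=1}^NW_i(z_i)\ge N\sum_{j=1}^n\exp\Bigl(\frac1N\sum_{i=1}^Nz_{i,j}\Bigr),\qquad z_1,\dots,z_N\in\R^n .
\end{equation}
The normalized restriction of $\nu_{L_i}$ to the orthant becomes the density
$$
g_i(z)=\frac{1}{\varrho_i\,\Gamma(\kappa)^n}\exp\Bigl(\kappa\sum_jz_j-W_i(z)\Bigr),\qquad \varrho_i=\frac{|L_i|}{|B_N|}.
$$
The function $W_i$ is continuous and lies between two positive multiples of $\sum_je^{z_j}$. So $g_i$ has exponential tails, and all its marginal densities are positive and continuous.

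Let $T_i(y)=y+u_i(y)$ be the Knothe map from $f^{\otimes n}$ to $g_i$, for an order of the coordinates that may depend on $i$. The component $u_{i,j}$ depends only on $y_j$ and the preceding coordinates. It is $C^1$ in $y_j$, and $\partial_ju_{i,j}>-1$. The change of variables formula reads
$$
W_i(T_i)+\log\varrho_i=\sum_j\bigl[e^{y_j}+\kappa u_{i,j}+\partial_ju_{i,j}-F(\partial_ju_{i,j})\bigr].
$$
Let $\E$ denote integration against $f^{\otimes n}$. The functions $W_i(T_i)$ and $u_{i,j}^2$ are integrable. Integration by parts gives $\E\,\partial_ju_{i,j}=\E(e^{y_j}-\kappa)u_{i,j}$. Here the boundary terms vanish along a sequence on almost every line, and we may pass to the limit because $\partial_ju_{i,j}>-1$.

We take expectations, sum over $i$ and use (\ref{admz}). With $w_j=\frac1N\sum_iu_{i,j}$, this gives
\begin{equation}\label{knothe}
\sum_j\E\Bigl[Ne^{y_j}(e^{w_j}-1-w_j)+\sum_iF(\partial_ju_{i,j})\Bigr]\le-\sum_i\log\varrho_i\le\delta .
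\end{equation}

We apply (\ref{knothe}) twice, with the same maps $T_1,\dots,T_{N-1}$. First we take $T_N=y+v$, with the order $1,\dots,n$. Then we take $T_N=y+\hat v$, with the order $n,\dots,1$. The two versions of $w_j$ differ by $(v_j-\hat v_j)/N$. Hence
\begin{equation}\label{compare}
\sum_j\E\bigl[e^{y_j}Q(v_j-\hat v_j)+F(\partial_jv_j)+F(\partial_j\hat v_j)\bigr]\lesssim\delta .
\end{equation}
Let $v_j^*$ and $\hat v_j^*$ be obtained from $v_j$ and $\hat v_j$ by setting $y_j=y_*$. By Lemma \ref{hardy},
\begin{equation}\label{frozen}
\sum_j\E(1+e^{y_j})\bigl[Q(v_j-v_j^*)+Q(\hat v_j-\hat v_j^*)\bigr]\lesssim\delta .
\end{equation}
The function $v_j^*$ depends only on $y_1,\dots,y_{j-1}$, and $\hat v_j^*$ only on $y_{j+1},\dots,y_n$. Thus $v_j^*$, $y_j$ and $\hat v_j^*$ are independent. Since $\E e^{y_j}=1/N$, (\ref{compare}) and (\ref{frozen}) imply $\sum_j\E\,Q(v_j^*-\hat v_j^*)\lesssim\delta$. By independence again, there are constants $a_j$ with $\E\,Q(v_j^*-a_j)\le\E\,Q(v_j^*-\hat v_j^*)$. Together with (\ref{frozen}), this yields
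\begin{equation}\label{const}
\sum_j\E(1+e^{y_j})Q(v_j-a_j)\lesssim\delta .
\end{equation}

Put $\tilde v_j=\max\bigl(-1,\min(1,v_j-a_j)\bigr)$ and $\tilde T=y+\tilde v$. By (\ref{const}), $\tilde T$ differs from $y+v-a$ with probability $\lesssim\delta$. The map $\tilde T$ is triangular, and its $j$-th component is an increasing, locally bi-Lipschitz bijection in $y_j$. Almost everywhere, $\partial_j\tilde v_j$ equals $0$ or $\partial_jv_j$. By the change of variables formula and the same integration by parts, the relative entropy of the image of $f^{\otimes n}$ under $\tilde T$, with respect to $f^{\otimes n}$, equals
$$
\sum_j\E\log\frac{f(y_j)}{f(y_j+\tilde v_j)(1+\partial_j\tilde v_j)}
=\sum_j\E\bigl[e^{y_j}(e^{\tilde v_j}-1-\tilde v_j)+F(\partial_j\tilde v_j)\bigr].
$$
Since $e^{\tilde v_j}-1-\tilde v_j\le\tilde v_j^2=Q(v_j-a_j)$, this is $\lesssim\delta$ by (\ref{compare}) and (\ref{const}). Pinsker's inequality now gives
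$$\TV\bigl(g_N,f^{\otimes n}(\cdot-a)\bigr)\lesssim\delta+\sqrt\delta\lesssim\sqrt\delta.$$
For $D={\rm diag}(e^{a_j/N})$ the left-hand side equals $\TV(\nu_{L_N},\nu_{DB_N})$, because both measures are unconditional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KSstab}]
(1) By symmetry it suffices to treat $i=N$. Corollary \ref{sets} gives admissible symmetric star sets $K_i$ with
$$\prod_i|K_i|=e^{-\delta}|B_N|^N,\qquad \TV(\mu_N,\nu_{K_N})\le4\sqrt\delta.$$
Their closed convex hulls are admissible, since $c$ is multilinear. Each hull contains a ball around the origin, so admissibility implies that each is bounded.

We use the symmetrization step of Kalantzopoulos and Saroglou (proof of \cite[Lemma 3.1]{KS}; see also \cite[Lemma 5.4]{K}). It states the following. In an admissible tuple of symmetric convex bodies, replace the first body by its Steiner symmetral with respect to a coordinate hyperplane. Then the second body can be replaced by a symmetric convex body of no smaller volume, so that the tuple is admissible again. The other bodies are not changed.

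After $n$ such steps the first body is unconditional. The last one is unchanged, because $N\ge3$. Now $\sum_j\prod_i|x_{i,j}|\le1$ on the product of the bodies. So we may replace each body by the convex hull of its images under all coordinate sign changes. We obtain admissible unconditional convex bodies $L_i$ with $|L_i|\ge|K_i|$ and $L_N\supset K_N$.

Since $\prod_i|L_i|\le|B_N|^N$, we have $|L_N|\le e^\delta|K_N|$. By (\ref{symdiff}), $\TV(\nu_{L_N},\nu_{K_N})\le1-e^{-\delta}\le\sqrt\delta$. It remains to apply Proposition \ref{uncond}.

(2) Apply (1) to $V_i=\frac1N\|\cdot\|_{K_i}^N$, use the lower bound in (\ref{symdiff}), and multiply each $D_i$ by a scalar.

(3) For a maximizer, (1) gives $V_i=\frac1N\|D_i^{-1}\cdot\|_N^N+b_i$ a.e., with some constants $b_i$. By continuity, the right-hand sides form an admissible tuple. Testing it at $x=0$ gives $\sum_ib_i\ge0$. Testing it at $x_i=tD_ie_j$ with $t\to\infty$ shows that the diagonal entries of $D_1\cdots D_N$ are at most $1$. The value of the functional is $\M\,e^{-\sum_ib_i}\det(D_1\cdots D_N)$. It equals $\M$ exactly when $\sum_ib_i=0$ and $D_1\cdots D_N={\rm Id}$.
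\end{proof}

\begin{remark}
The assumption $N\ge3$ is necessary, because for $N=2$ every centered ellipsoid is extremal. For $N=2$, Theorem \ref{main} gives a dimension-free bound on the distance to homogeneous functions. Our bound on the distance to Gaussians still depends on $n$, through the constant in (\ref{bps}).
\end{remark}

\end{document}
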